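\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\per}{per}

\title{High-dimensional permutations and orthogonal arrays: limits and large deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Call a sequence of $d$-dimensional permutations convergent if the
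  density of every order pattern converges. Garbe, Hancock, Hladk\'y
  and Sharifzadeh determined the limits of such sequences for $d=2$,
  that is, for Latin squares. We determine them for every $d\ge2$,
  and more generally for orthogonal arrays of index one, which include
  tuples of mutually orthogonal Latin squares.

  We also count the arrays near each limit, up to a factor
  $e^{o(n^d)}$. This gives a large deviation principle for a uniformly
  random array, with a relative entropy as the rate function. The
  proof combines Zhao's regularity construction of hypergraph limits
  with a weighted form of the known enumeration of designs.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A limit theory for a class of combinatorial objects should say what the
limits are and how many objects lie near each one. For dense graphs,
these questions were answered by Lov\'asz and Szegedy~\cite{LS06} and
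by Chatterjee and Varadhan~\cite{CV11}. For permutations, the limits
were found by Hoppen, Kohayakawa, Moreira, R\'ath and
Sampaio~\cite{HKMRS13}, and the large deviations were worked out in
\cite{Tra08,Muk16,KKRW20}.

Permutations begin a hierarchy. A \emph{$d$-dimensional permutation}
of order $n$ is a map $[n]^d\to[n]$ that takes each value once on every
axis-parallel line. Linial and Luria~\cite{LL14} proved that there are
at most $((1+o(1))n/e^d)^{n^d}$ of them, and Keevash~\cite{Kee18b}
proved the matching lower bound. For $d=2$ these are the Latin squares.
Garbe, Hancock, Hladk\'y and Sharifzadeh~\cite{GHHS23} constructed their
limits, called \emph{Latinons}, and showed that every Latinon is a limit
of Latin squares. Cooper, Kr\'al', Lamaison and Mohr~\cite{CKLM22} used
this theory to characterize quasirandom Latin squares. Tail bounds for
particular statistics of a random Latin square appear in
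\cite{KS18,KSS22}.

The theory in \cite{GHHS23} leaves two problems open: to extend it to
dimension $d\ge3$, and to count the objects near a given limit. We solve
both. We are not aware of an earlier solution to the second problem
even for Latin squares.

Our method comes from Zhao's construction of hypergraph
limits~\cite{Zha15}. There a hypergraph is approximated by a refining
chain of weak regularity partitions, the whole chain is regularized in
turn one level down, and the limit is produced by a martingale. We use
two further features of this construction. Entropy passes through the
martingale, and the partitions are too few to affect the count.

\subsection{Convergence and limit object}

Fix integers $d\ge2$ and $m\ge1$ throughout, and put
\[
q:=d+m,\qquad r:=\binom{q}{d}-1 .
\]
An \emph{array} of order $n$ is a map $L\colon[n]^d\to[n]^m$ such that
the $n^d$ points $(a,L(a))\in[n]^q$, projected to any $d$ coordinates,
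give every element of $[n]^d$ exactly once. These are the orthogonal
arrays of strength $d$ and index one. For $m=1$ they are the
$d$-dimensional permutations, and for $d=2$ they are the $m$-tuples of
mutually orthogonal Latin squares. Let $\cL_n$ be the set of arrays of
order $n$.

Identify $\sigma\in[n]$ with $\hat\sigma:=(\sigma-\frac12)/n\in[0,1]$,
and do the same for vectors. To take a \emph{$k$-sample} of $L$, choose
independent uniform indices $\iota(i,b)\in[n]$ for $i\in[d]$ and
$b\in[k]$. Record the \emph{positions} and the \emph{entries}
\[
y_{i,b}:=\hat\iota(i,b),\qquad
z_a:=\hat L(\iota(1,a_1),\dots,\iota(d,a_d))\in[0,1]^m
\quad (a\in[k]^d).
\]
Suppose there are no ties among the positions in any one direction, or
among the entries in any one coordinate. Reorder the indices so that the
positions increase. The $m$ coordinates of the entries then define $m$
linear orders on $[k]^d$, which we call the \emph{pattern} of the sample.

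Let $\Pi$ be the set of all patterns, over all $k$. For $\pi\in\Pi$, let
$t(\pi,L)$ be the probability that a sample of the appropriate size has
pattern $\pi$. Write $t(L):=(t(\pi,L))_{\pi}\in[0,1]^\Pi$, and give
$[0,1]^\Pi$ the product topology.

\begin{definition}[Convergence]
  A sequence of arrays $L_1,L_2,\dots$ is \emph{convergent} if their
  orders tend to infinity and $t(L_n)$ converges.
\end{definition}

The limit object has one variable $x_S\in\Omega_S$ for each nonempty
proper subset $S$ of $[d]$. We take $\Omega_S=[0,1]$ when
$\abs S\ge2$, and $\Omega_{\{i\}}=[0,1]^2$. The first coordinate of
$x_{\{i\}}$ is its \emph{position}. Let $\Omega=\prod_S\Omega_S$, and
write $\lambda$ for Lebesgue measure on any cube.

\begin{definition} \label{def:latinon}
  A \emph{Latinon} is a measurable assignment of a probability measure
  $W(x)$ on $[0,1]^m$ to each $x\in\Omega$, with the following property.
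  Let $T\subsetneq[d]$ and $R\subseteq[m]$ satisfy $\abs T+\abs R=d$.
  If we average $W$ over all $x_S$ with $S\not\subseteq T$, and project
  the resulting measure to the coordinates in $R$, we obtain $\lambda$
  almost everywhere.
\end{definition}

For $(d,m)=(2,1)$ this is the notion of \cite{GHHS23}, up to the choice
of ground space. To take a $k$-sample of $W$, choose independent uniform
\emph{labels} $x_{S,a}\in\Omega_S$ for all $S$ and $a\in[k]^S$. The
positions are those of the labels of singletons. Given the labels, the
entries $z_a$, $a\in[k]^d$, are independent with laws
$W((x_{S,a_S})_S)$. This defines $t(W)\in[0,1]^\Pi$. We say that $L_n$
\emph{converges to} $W$ if the orders tend to infinity and
$t(L_n)\to t(W)$.

\begin{theorem} \label{thm:limits}
  \textup{(a)} Every convergent sequence of arrays converges to a
  Latinon.

  \textup{(b)} For every Latinon $W$ there are arrays $L_n\in\cL_n$, one
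  for each large $n$, that converge to $W$.
\end{theorem}

Part (a) by itself can also be derived from the representation theorems
of Aldous~\cite{Ald81} and Hoover~\cite{Hoo79}, which are closely related
to the hypergraph limits of Elek and Szegedy~\cite{ES12}. We need the
regularity proof because it also controls the entropy of the limit.

\subsection{Counting the arrays near a limit}

Let $D(\cdot\,\|\,\cdot)$ denote relative entropy, and define
\[
I(W):=\int_\Omega D(W(x)\,\|\,\lambda)\,dx\in[0,\infty].
\]
We will see that $I(W)$ depends only on $t(W)$. So we may define
$J\colon[0,1]^\Pi\to[0,\infty]$ by $J(t(W)):=I(W)$, with $J:=\infty$ at
vectors that do not come from a Latinon. The following is our main
result.

\begin{theorem} \label{thm:ldp}
  The function $J$ is well defined and lower semicontinuous. Let $L_n$
  be uniformly random in $\cL_n$. For every closed set $F$ and every
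  open set $U$ in $[0,1]^\Pi$,
  \[
  \limsup_{n\to\infty}\frac{\log\PP(t(L_n)\in F)}{n^d}\le-\inf_F J,
  \qquad
  \liminf_{n\to\infty}\frac{\log\PP(t(L_n)\in U)}{n^d}\ge-\inf_U J .
  \]
\end{theorem}

The total number of arrays is
\begin{equation} \label{eq:total}
  \abs{\cL_n}=\bigl((1+o(1))\,n^m e^{-r}\bigr)^{n^d};
\end{equation}
see \cite{Kee18b,Lur17}. So when $I(W)$ is finite, the number of arrays
in a small neighborhood of $W$ is
\[
\bigl(n^m e^{-r-I(W)+o(1)}\bigr)^{n^d},
\]
where $o(1)$ tends to zero as $n\to\infty$ and then the neighborhood
shrinks.

In some cases the rate can be computed exactly. Let $m=1$ and
$\alpha\in(0,1)^{d+1}$. Cutting the $i$-th axis at $\alpha_i$ divides
$[0,1]^{d+1}$ into boxes $B_\eta$, $\eta\in\{0,1\}^{d+1}$, where
$B_0=\prod_i[0,\alpha_i]$. Let $p_\eta$ be the volume of $B_\eta$. Let
$b(L)$ be the fraction of the points $(\hat a,\hat L(a))$ that lie in
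$B_0$.

\begin{corollary} \label{cor:box}
  Let $0<\Delta<\min\{p_\eta:\abs\eta\text{ odd}\}$. A uniformly random
  $d$-dimensional permutation $L_n$ satisfies
  $\PP(b(L_n)\ge p_0+\Delta)=\exp(-(\rho(\Delta)+o(1))n^d)$, where
  \[
  \rho(\Delta):=\sum_\eta\bigl(p_\eta+(-1)^{\abs\eta}\Delta\bigr)
  \log\Bigl(1+\frac{(-1)^{\abs\eta}\Delta}{p_\eta}\Bigr).
  \]
\end{corollary}

\subsection{What changes above dimension two}

For Latin squares, the limit has variables only for rows and columns.
For Latin cubes, variables for pairs are necessary. Take $(d,m)=(3,1)$,
and let $W(x)$ be the point mass at $x_{12}+x_{13}+x_{23}\bmod1$. This
is a Latinon, so by Theorem~\ref{thm:limits} it is a limit of Latin
cubes. Its samples have two properties. The alternating sum of the
entries of any $2\times2\times2$ subarray vanishes modulo $1$. Also,
cells that pairwise share at most one index have independent uniform
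entries.

Suppose that a Latinon $W'$ depending only on $x_1,x_2,x_3$ has the
second property. Three applications of the Cauchy--Schwarz inequality,
as in \cite{CHPS12}, show that $W'(A)-\lambda(A)$ integrates to zero
over every product set, for each interval $A$. Hence $W'=\lambda$ almost
everywhere, and $W'$ fails the first property.

\subsection{Organization}
In \S\ref{sec:sketch} we outline the argument for Latin cubes.
\S\ref{sec:notation} fixes notation and records two facts about samples.
\S\ref{sec:reg} gives the regularity and counting lemmas, and
\S\ref{sec:branch} uses them to construct limits. \S\ref{sec:weights}
estimates weighted sums over arrays; it contains our one use of a deep
result, Keevash's decomposition theorem. The main theorems are proved in
\S\ref{sec:proofs}.

\section{The case of Latin cubes} \label{sec:sketch}

This section is informal, and the proofs do not depend on it.

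Color the cells of a Latin cube by the first $s$ binary digits of their
entries. The weak regularity lemma partitions each of the three
coordinate planes $[n]^2$ into boundedly many graphs. Together these
partitions divide $[n]^3$ into regions, and the color frequencies in the
regions determine the statistics of small samples up to a small error.
Letting $s$ grow gives a refining chain of partitions of each plane. We
then regularize these chains using partitions of the three axes. As in
\cite{Zha15}, we never go back to the top level. Along a subsequence all
the frequencies converge, and their limits form a martingale in $s$.
The limit of this martingale is the Latinon.

Now fix $s$. There are only $e^{O(n^2)}$ choices for the partitions of
the planes, which is negligible on the scale $e^{n^3}$. Once they are
chosen, the color frequencies define a weight $w(a,\sigma)$ for placing
the symbol $\sigma$ in the cell $a$. All cubes with these frequencies
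have about the same total weight, and this weight is governed by an
entropy. An upper bound on the sum of the weights of all Latin cubes
therefore bounds their number. As $s\to\infty$, the martingale carries
this entropy to $I(W)$.

For the lower bound we start from $W$ and sample weights from it.
Definition~\ref{def:latinon} makes all their line sums nearly $1$. For
such weights the upper bound on the weighted sum is attained. It then
follows, by perturbing the weights, that almost all of the sum comes from
cubes close to $W$.

\section{Notation and samples} \label{sec:notation}

We write $N:=n^d$. Logarithms are natural, and $H$ is Shannon entropy.
Asymptotic notation refers to $n\to\infty$ unless stated otherwise, with
$d$, $m$ and the other displayed constants fixed. A \emph{dyadic cube of
depth $s$} is a product of $m$ intervals of the form
$[j2^{-s},(j+1)2^{-s})$.

\begin{lemma} \label{lem:samples}
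  Let $W$ be a Latinon. Let $X_1,X_2,\dots$ be Latinons, or arrays whose
  orders tend to infinity. Then $t(X_n)\to t(W)$ if and only if, for
  every $k$, the $k$-sample of $X_n$ converges in law to that of $W$.
\end{lemma}

\begin{proof}
  Fix $j\in[m]$, a cell $a$ of a sample, and a direction $i$. Condition
  on everything that does not involve the index $(i,a_i)$. Then the
  $j$-th coordinate of $z_a$ is uniform, on $[0,1]$ for a Latinon and on
  the grid for an array. For a Latinon this is
  Definition~\ref{def:latinon} with $T=[d]\setminus\{i\}$ and
  $R=\{j\}$. Consequently the $j$-th coordinates along a line are
  independent and uniform. Moreover, ties have probability $0$ for a
  Latinon, and $O_k(1/n)$ for an array of order $n$. In particular,
  convergence of samples implies convergence of pattern densities.

  For the converse, take a $K$-sample with $K\ge k$. Replace each
  position by its rank in its direction, divided by $K$. Replace each
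  coordinate of each entry by its rank within its line in the first
  direction, divided by $K$. Each number moves by $O(K^{-1/2})$ in
  expectation, with a further $O(1/n)$ for an array of order $n$. In the
  absence of ties, the law of these ranks is determined by the densities
  of patterns of size $K$. Indeed, given the pattern, the $d$
  permutations that sort the positions are independent and uniform.
  Restrict to the first $k$ indices in each direction, let $n\to\infty$,
  and then let $K\to\infty$.
\end{proof}

Let $W^s(x)$ be the distribution that $W(x)$ induces on the $2^{ms}$
dyadic cubes of depth $s$. Relative entropy is the increasing limit of
its values on the dyadic partitions. So monotone convergence gives
\begin{equation} \label{eq:I-dyadic}
  I(W)=\sup_s\,\bigl(ms\log2-h_s(W)\bigr),\qquad
  h_s(W):=\int_\Omega H(W^s(x))\,dx .
\end{equation}
The next lemma adapts a standard formula for the entropy of a graphon;
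see \cite[Appendix~D]{Jan13}.

\begin{lemma} \label{lem:entropy}
  The value $I(W)$ depends only on $t(W)$. If $W_n$ and $W$ are Latinons
  with $t(W_n)\to t(W)$, then $I(W)\le\liminf I(W_n)$.
\end{lemma}

\begin{proof}
  Let $Z^{k,s}$ record the dyadic cubes of depth $s$ that contain the
  entries of a $k$-sample of $W$. Conditioning on the labels gives
  $H(Z^{k,s})\ge k^dh_s(W)$.

  Let $\e>0$. By martingale convergence, there are finite partitions of
  the spaces $\Omega_S$ with the following property: the entropy of the
  cube of one entry, given the parts that contain its labels, is at most
  $h_s(W)+\e$. A $k$-sample has $O(k^{d-1})$ labels, so
  $H(Z^{k,s})\le O_\e(k^{d-1})+k^d(h_s(W)+\e)$. With
  \eqref{eq:I-dyadic}, this gives
  \[
  I(W)=\sup_{k,s}\,\bigl(ms\log2-k^{-d}H(Z^{k,s})\bigr).
  \]
  Entries lie on the boundary of a dyadic cube with probability zero. So
  by Lemma~\ref{lem:samples}, each term is a continuous function of
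  $t(W)$.
\end{proof}

\section{Regularity and counting lemmas} \label{sec:reg}

The two lemmas here are partite forms of those in \cite[\S5]{Zha15}. The
first goes back to Frieze and Kannan~\cite{FK99}. For $S\subseteq[d]$
with $\abs S\ge2$ and $f\colon[n]^S\to\mathbb R$, define
\[
\norm f_\square:=\max\ \Bigl\lvert\EE_{a\in[n]^S}\,f(a)
\prod_{i\in S}u_i(a_{S\setminus\{i\}})\Bigr\rvert ,
\]
where the maximum is over $u_i\colon[n]^{S\setminus\{i\}}\to[0,1]$. By
multilinearity, it is attained at $\{0,1\}$-valued $u_i$.

Suppose we have a partition $\cQ_T$ of $[n]^T$ for each $T$ of size
$\abs S-1$. Let $f_\cQ$ be the conditional expectation of $f$ given the
parts that contain the $a_{S\setminus\{i\}}$, $i\in S$.

\begin{lemma}[Weak regularity lemma] \label{lem:reg}
  Let $2\le j\le d$ and $\e>0$. Suppose we are given $M$ functions, each
  of the form $f\colon[n]^S\to[0,1]$ with $\abs S=j$, and partitions
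  $\cQ_T$ for all $T$ of size $j-1$. One can split each part into at
  most $2^{M/\e^2}$ pieces so that $\norm{f-f_\cQ}_\square\le\e$ for all
  the given functions.
\end{lemma}

\begin{proof}
  If the inequality fails for some $f$, take $\{0,1\}$-valued functions
  $u_i$ that witness the failure. Split each part of
  $\cQ_{S\setminus\{i\}}$ according to $u_i$, and call the new system
  $\cQ'$. The product of the $u_i$ is measurable with respect to $\cQ'$,
  so the Cauchy--Schwarz inequality gives
  $\norm{f_{\cQ'}}_2^2-\norm{f_\cQ}_2^2=\norm{f_{\cQ'}-f_\cQ}_2^2>\e^2$.
  The sum of $\norm{f_\cQ}_2^2$ over all the functions is at most $M$,
  and no term decreases under refinement. So there are at most $M/\e^2$
  rounds.
\end{proof}

For indices $\iota(i,b)$ as in a $k$-sample and $a\in[k]^S$, write
$\iota_a:=(\iota(i,a_i))_{i\in S}\in[n]^S$.

\begin{lemma}[Counting lemma] \label{lem:count}
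  Let $2\le j\le d$. For each $S$ with $1\le\abs S\le j$ and each
  $a\in[k]^S$, let $f_{S,a}\colon[n]^S\to[0,1]$. Replacing one factor
  $f_{S,a}$ with $\abs S=j$ by a function $f'$ changes
  $\EE\prod_{S,a}f_{S,a}(\iota_a)$ by at most
  $\norm{f_{S,a}-f'}_\square$.
\end{lemma}

\begin{proof}
  Fix all indices other than the $j$ indices in $\iota_a$. Every other
  factor omits at least one of these $j$ indices. Grouping the factors
  by an omitted index gives an expression of the form that defines
  $\norm\cdot_\square$.
\end{proof}

\section{Branching partitions} \label{sec:branch}

We encode a refining chain of partitions of $[n]^S$ by assigning an
infinite word to each element. The partition of depth $s$ groups the
elements by their first $s$ letters. This is a branching partition in
the sense of \cite{Zha15}.

\begin{lemma} \label{lem:branch}
  There are finite alphabets $\Sigma_{j,s}$, for $j\in[d]$ and $s\ge1$,
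  with the following property. For every $n$ and $L\in\cL_n$ there are
  maps
  \[
  c_S=(c_S^1,c_S^2,\dots)\colon[n]^S\to\prod_{s\ge1}\Sigma_{\abs S,s}
  \qquad(\emptyset\ne S\subseteq[d])
  \]
  such that for every $s$:
  \begin{enumerate}
  \item[(a)] $c_{[d]}^s(a)\in\{0,1\}^m$ lists the $s$-th binary digits
    of $\hat L(a)$;
  \item[(b)] $c_{\{i\}}^s(a)$ is a pair whose first component is the
    $s$-th binary digit of $\hat a$;
  \item[(c)] if $\abs S\ge2$ and $f$ is a $[0,1]$-valued function of the
    prefix $c_S^{\le s}$, then
    \[
    \norm{f-\EE[f\mid c_{\partial S}^{\le s}]}_\square\le1/s,
    \qquad\text{where }
    c_{\partial S}:=(c_{S\setminus\{i\}})_{i\in S}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  Define $c_{[d]}$ by (a). Suppose that the words have been defined for
  all sets of size $j\ge2$. We define the words for sets of size $j-1$
  one letter at a time. At stage $s$, start from the partitions given by
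  the first $s-1$ letters. If $j=2$, split them further by the digit in
  (b). Apply Lemma~\ref{lem:reg} with $\e=1/s$ to all $\{0,1\}$-valued
  functions of $c_S^{\le s}$ with $\abs S=j$. The new letter records the
  piece into which an element falls.

  The number of functions does not depend on $n$ or $L$, so neither does
  the size of the alphabet. Property (c) extends to $[0,1]$-valued
  functions by convexity.
\end{proof}

Fix one such system of words for every array $L$. With $a$ uniform in
$[n]^d$, define
\[
I_s(L):=ms\log2-H\bigl(c_{[d]}^{\le s}\mid c_{\partial[d]}^{\le s}\bigr).
\]
This is nondecreasing in $s$, because one more letter of $c_{[d]}$ adds
at most $m\log2$ to the entropy, and further conditioning can only
reduce it.

\begin{proposition} \label{prop:limit}
  Every sequence of arrays whose orders tend to infinity has a
  subsequence $(L_n)$ that converges to a Latinon $W$ with
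  $I(W)\le\sup_s\lim_nI_s(L_n)$.
\end{proposition}

\begin{proof}
  The words take values in compact spaces. Pass to a subsequence along
  which the joint law of $(c_S(a_S))_S$, for uniform $a$, converges to a
  law $P$. For $\abs S\ge2$, let $\kappa_S$ be a regular conditional law
  of $c_S$ given $c_{\partial S}$ under $P$.

  Generate random words $C_{S,a}$, for $a\in[k]^S$, in order of
  increasing $\abs S$. The words of singletons are independent, with the
  corresponding marginals of $P$. Given all words for smaller sets, the
  words for sets of size $j\ge2$ are independent, and $C_{S,a}$ has law
  $\kappa_S(\,\cdot\mid(C_{S\setminus\{i\},a_{S\setminus\{i\}}})_{i\in S})$.

  \medskip\noindent\emph{Claim.} For each $k$ and $j$, the sampled words
  $(c_S(\iota_a))_{\abs S\le j,\,a\in[k]^S}$ of $L_n$ converge in law to
  $(C_{S,a})_{\abs S\le j,\,a\in[k]^S}$.

  \smallskip\noindent\emph{Proof of Claim.} The case $j=1$ holds because
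  the indices are independent. Let $j\ge2$, and assume the claim for
  $j-1$. In particular, for $\abs S=j$, the words on which $C_{S,a}$ is
  conditioned have the law of $c_{\partial S}$ under $P$.

  It suffices to consider test functions $\prod_{S,a}\phi_{S,a}$, where
  $\phi_{S,a}$ is a $[0,1]$-valued function of finitely many letters of
  the word at $(S,a)$. Let $s$ exceed the positions of all these
  letters. Replace each factor with $\abs S=j$ by
  \[
  g^{n,s}_{S,a}:=\EE\bigl[\phi_{S,a}(c_S)\mid c_{\partial S}^{\le s}\bigr],
  \]
  computed in $L_n$. By Lemmas~\ref{lem:count} and~\ref{lem:branch}(c),
  the expectation changes by at most $2^dk^d/s$.

  Let $g^s_{S,a}$ be the same conditional expectation under $P$. Then
  $g^{n,s}_{S,a}\to g^s_{S,a}$ at each value of $c_{\partial S}^{\le s}$
  with positive $P$-probability. The other values have probability
  $o(1)$. The new product involves only finitely many letters of words
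  for sets of size less than $j$. By induction, its expectation
  converges to that of the corresponding product in the $C_{S,a}$, with
  the factors $g^s_{S,a}$.

  Finally let $s\to\infty$. By the Martingale Convergence Theorem,
  $g^s_{S,a}\to\int\phi_{S,a}\,d\kappa_S$ almost surely. The resulting
  expectation is $\EE\prod\phi_{S,a}(C_{S,a})$, by the conditional
  independence of the words for sets of size $j$. \hfill$\square$

  \medskip
  A kernel on a standard Borel space can be realized by a measurable
  function of its argument and an independent uniform variable. So for
  $2\le\abs S<d$ we can generate $c_S$ from $c_{\partial S}$ and a
  uniform $x_S\in[0,1]$. Under $P$, the digits in (b) encode a uniform
  number in $[0,1]$. We take this number as the position of $x_{\{i\}}$,
  and use the second coordinate of $x_{\{i\}}$ to generate the rest of
  $c_{\{i\}}$. Now $c_{\partial[d]}$ is a function of $x\in\Omega$. Let
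  $W(x)$ be the image of $\kappa_{[d]}(\,\cdot\mid c_{\partial[d]}(x))$
  under binary decoding. Decoding is continuous, so by the Claim the
  samples of $L_n$ converge in law to those of $W$.

  We check that $W$ is a Latinon. Let $T$ and $R$ be as in
  Definition~\ref{def:latinon}, and let $\nu$ be the averaged and
  projected measure, which is a function of $(x_S)_{S\subseteq T}$. Take
  two cells of a $2$-sample that agree exactly in the directions in $T$.
  In an array, the $R$-parts of their entries are independent and
  uniform on the grid, because $a_{[d]\setminus T}\mapsto L(a)_R$ is a
  bijection for each fixed $a_T$. So in the sample of $W$ they are
  independent with law $\lambda$. They are also conditionally
  independent with law $\nu$, given their common labels. Hence
  $\EE\,\nu(A)=\lambda(A)$ and $\EE\,\nu(A)^2=\lambda(A)^2$ for every box
  $A$, and $\nu=\lambda$ almost everywhere. By Lemma~\ref{lem:samples},
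  $L_n$ converges to $W$.

  It remains to bound the entropy. Under $P$, the decoded coordinates of
  $c_{[d]}$ are almost surely not dyadic rationals. Thus
  $h_s(W)=H_P(c_{[d]}^{\le s}\mid c_{\partial[d]})$. For $s'\ge s$,
  \[
  \lim_nI_{s'}(L_n)
  =ms'\log2-H_P\bigl(c_{[d]}^{\le s'}\mid c_{\partial[d]}^{\le s'}\bigr)
  \ge ms\log2-H_P\bigl(c_{[d]}^{\le s}\mid c_{\partial[d]}^{\le s'}\bigr).
  \]
  As $s'\to\infty$, the right side tends to $ms\log2-h_s(W)$, again by
  martingale convergence. Now apply \eqref{eq:I-dyadic}.
\end{proof}

\section{Weighted sums over arrays} \label{sec:weights}

Regard the $q$ coordinates as disjoint vertex classes of size $n$. A set
of vertices is \emph{partite} if it meets each class at most once. A
\emph{point} is an element of $[n]^q$, viewed as a partite $q$-set, and a
\emph{face} is a partite $d$-set. Each point contains $r+1$ faces. Each
face lies in $n^m$ points, and two distinct faces lie in at most
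$n^{m-1}$ common points. An array is the same thing as a set of points
that covers every face exactly once.

For $w\colon[n]^d\times[n]^m\to[0,\infty)$, define
\[
w(L):=\prod_{a\in[n]^d}w(a,L(a)),\qquad
\per w:=\sum_{L\in\cL_n}w(L).
\]
In this section the $o(\cdot)$ terms depend on $K$ but are uniform in
$w$. Taking $w\equiv n^{-m}$ in Lemmas~\ref{lem:upper}
and~\ref{lem:lower} recovers \eqref{eq:total}.

The upper bound uses the random-order entropy argument of
Radhakrishnan~\cite{Rad97} and Linial and Luria~\cite{LL14}. Weighted
versions of that argument appear in \cite{CK09,Sim23}.

\begin{lemma} \label{lem:upper}
  If $w\le Kn^{-m}$ and $\sum_\sigma w(a,\sigma)=1$ for every $a$, then
  $\per w\le e^{-rN+o(N)}$.
\end{lemma}

\begin{proof}
  Assume $\per w>0$, and choose $L$ with probability $w(L)/\per w$. Then
  \[
  \log\per w=H(L)+\sum_a\EE\log w(a,L(a)).
  \]
  Give the cells independent uniform times $\tau_a\in[0,1]$, and reveal
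  the values $L(a)$ in decreasing order of time. Call $\sigma$
  \emph{available} at $a$ if $(a,\sigma)$ shares no face with a point
  revealed earlier. Let $Z_a$ be the sum of $w(a,\sigma)$ over the
  available $\sigma$. The value $L(a)$ is always available. Entropy is
  at most cross entropy, so for fixed times the conditional entropy of
  $L(a)$ given the earlier values is at most
  $-\EE\log(w(a,L(a))/Z_a)$. The chain rule gives
  \[
  \log\per w\le\sum_a\EE\log Z_a .
  \]

  Fix $L$ and $a$. Call $\sigma$ \emph{generic} if $(a,\sigma)$ agrees
  with no point of $L$ in more than $d$ coordinates. Any $d+1$
  coordinates include a coordinate $j$ of $\sigma$, and the other $d$ of
  them determine a point of $L$. So agreement in these $d+1$ coordinates
  determines $\sigma_j$ from the rest of $\sigma$. Hence only
  $O(n^{m-1})$ values of $\sigma$ are not generic.

  If $\sigma$ is generic, the faces of $(a,\sigma)$ lie in $r+1$
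  distinct points of $L$, one of which is $(a,L(a))$. Given $\tau_a=u$,
  it is therefore available with probability $u^r$. By Jensen's
  inequality,
  \[
  \EE\log Z_a\le\int_0^1\log\bigl(u^r+O(1/n)\bigr)\,du=-r+o(1).
  \qedhere
  \]
\end{proof}

For the lower bound we use the following case of
\cite[Thm.~1.7]{Kee18b}, in which the hypergraph being packed is the
complete $d$-uniform hypergraph on $q$ vertices.

\begin{theorem}[Keevash] \label{thm:keevash}
  There are $h\ge r$, $C\ge1$ and $\delta>0$, depending only on $d$ and
  $q$, such that the following holds for large $n$. Let $G$ be a set of
  faces with exactly $uN$ members in each $d$-set of classes, where
  $u\ge n^{-\delta}$. Suppose that:
  \begin{enumerate}
  \item[(a)] for each partite set $g$, the number of members of $G$ that
    contain $g$ is the same in every $d$-set of classes that includes
    the classes meeting $g$;
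  \item[(b)] for each class $V$ and any $\ell\le h$ distinct partite
    $(d-1)$-sets $g_1,\dots,g_\ell$ disjoint from $V$, the number of
    $v\in V$ with $g_j\cup\{v\}\in G$ for all $j$ is
    $(1\pm u^C/C)\,u^\ell n$.
  \end{enumerate}
  Then there is a set of points whose faces partition $G$.
\end{theorem}

As in \cite{Kee18a}, we run a random greedy process and then complete
its output. The analysis is a weighted form of the usual one; compare
\cite{BB19}.

\begin{lemma} \label{lem:lower}
  Suppose that $K^{-1}n^{-m}\le w\le Kn^{-m}$, and that for every face
  the points containing it have total weight $1\pm n^{-1/3}$. Then
  $\per w\ge e^{-rN-o(N)}$.
\end{lemma}

\begin{proof}
  Take $h,C,\delta$ from Theorem~\ref{thm:keevash}. Fix
  $0<\beta<\delta$ with $16h\beta\le1/8$ and $C\beta<1/8$, and put
  $M:=\lfloor(1-n^{-\beta})N\rfloor$.

  Initially all faces are \emph{alive}. A point is alive if all its
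  faces are. At each of $M$ steps, choose an alive point with
  probability proportional to $w$, and kill its faces. After $i$ steps,
  each $d$-set of classes has exactly $u_iN$ alive faces, where
  $u_i:=1-i/N\ge n^{-\beta}$.

  We follow variables of the form
  \[
  X=\sum_v\omega(v)\,\mathbf 1[f_1(v),\dots,f_\ell(v)\text{ are alive}],
  \]
  of two kinds.
  \begin{itemize}
  \item For a face $f$: the sum is over the points $v\supseteq f$, with
    $\omega=w$, and $f_1(v),\dots,f_r(v)$ are the other faces of $v$.
  \item For $V,g_1,\dots,g_\ell$ as in Theorem~\ref{thm:keevash}(b): the
    sum is over $v\in V$, with $\omega=1/n$ and $f_j(v)=g_j\cup\{v\}$.
  \end{itemize}
  There are $n^{O(1)}$ such variables. Each starts at $1\pm n^{-1/3}$.
  For each $v$ the faces $f_j(v)$ are distinct. Any one face appears in
  terms of total weight at most $K/n$, so a step changes $X$ by
  $O(1/n)$.

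  Let $X_i$ be the value of $X$ after $i$ steps, and put
  \[
  Y_i:=X_i/u_i^\ell,\qquad \e_i:=n^{-1/4}u_i^{-16h}\le n^{-1/8}.
  \]
  Stop the process as soon as $\abs{Y_i-1}>\e_i$ for some variable. We
  show that this happens with probability $o(1)$.

  Suppose the process has not stopped at step $i$. Then the alive points
  through any alive face have weight $(1\pm\e_i)u_i^r$. Summing over the
  alive faces in one $d$-set of classes, the total alive weight is
  \begin{equation} \label{eq:alive}
    A_i=(1\pm\e_i)\,u_i^{r+1}N .
  \end{equation}
  The points through two distinct faces have weight at most
  $K/n=o(\e_iu_i^r)$. So, given $\ell$ distinct alive faces, the next
  step kills at least one of them with probability
  $(1\pm3\e_i)\ell/(u_iN)$. On the other hand,
  $u_{i+1}/u_i=1-1/(u_iN)$. Writing $\EE_i$ for expectation given the
  first $i$ steps, we obtain
  \[
  \abs{\EE_i[Y_{i+1}-Y_i]}\le\frac{8h\e_i}{u_iN},\qquad
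  \EE_i\abs{Y_{i+1}-Y_i}=O\Bigl(\frac1{u_iN}\Bigr),\qquad
  \abs{Y_{i+1}-Y_i}=O(n^{h\beta-1}).
  \]
  The second estimate uses that $X_i$ is nonincreasing.

  The total drift up to step $i$ is at most
  \[
  8h\,n^{-1/4}\int_{u_i}^1u^{-16h-1}\,du\le\e_i/2 .
  \]
  The martingale part of the stopped process has increments
  $O(n^{h\beta-1})$. Its conditional variances sum to
  $O(n^{(h+1)\beta-1})$. Both bounds are at most $n^{-0.9}$ for large
  $n$. By Freedman's inequality~\cite{Fre75}, the martingale part stays
  within $n^{-1/3}$ of zero, except with probability
  $\exp(-n^{\Omega(1)})$. Since $2n^{-1/3}+\e_i/2<\e_i$, a union bound
  shows that with probability $1-o(1)$ the process never stops. Call
  such a run \emph{successful}.

  After a successful run, the alive faces satisfy
  Theorem~\ref{thm:keevash}(b), because $\e_M\le n^{-1/8}\le u_M^C/C$.
  They also satisfy (a): the number in question equals $n^{d-\abs g}$
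  minus the number of chosen points that contain $g$. Hence the set $E$
  of chosen points extends to an array.

  A given successful run has probability
  $\prod_{e\in E}w(e)\big/\prod_{i<M}A_i$, and each set $E$ comes from
  at most $M!$ runs. We have $\prod_{i<M}u_i\ge N!/N^N\ge e^{-N}$ and
  $M!\le N^Me^{-N+o(N)}$. Summing over the sets $E$ produced by
  successful runs, and using \eqref{eq:alive}, we get
  \[
  \sum_E\prod_{e\in E}w(e)\ge
  \frac{(1-n^{-1/8})^M\,N^M\,e^{-(r+1)N}}{2\,M!}\ge e^{-rN-o(N)} .
  \]
  Extending $E$ to an array multiplies its weight by at least
  $(Kn^m)^{-(N-M)}=e^{-o(N)}$. Each array contains at most
  $\binom NM=e^{o(N)}$ of the sets $E$. The lemma follows.
\end{proof}

Together the two bounds give concentration.

\begin{lemma} \label{lem:conc}
  Let $w$ satisfy the hypotheses of Lemmas~\ref{lem:upper}
  and~\ref{lem:lower}, and choose $L$ with probability $w(L)/\per w$.
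  For $0<\e\le1$ and $\psi\colon[n]^d\times[n]^m\to[-1,1]$,
  \[
  \PP\Bigl(\Bigl\lvert\sum_a\psi(a,L(a))
  -\sum_{a,\sigma}w(a,\sigma)\psi(a,\sigma)\Bigr\rvert>\e N\Bigr)
  \le e^{-\e^2N/2+o(N)},
  \]
  uniformly in $\psi$.
\end{lemma}

\begin{proof}
  Let $z(a):=\sum_\sigma w(a,\sigma)e^{\e\psi(a,\sigma)}$. Hoeffding's
  lemma gives
  $z(a)\le\exp(\e\sum_\sigma w(a,\sigma)\psi(a,\sigma)+\e^2/2)$. Apply
  Lemma~\ref{lem:upper} to $we^{\e\psi}/z$, with $e^2K$ in place of $K$,
  and Lemma~\ref{lem:lower} to $w$. This yields
  \[
  \EE\exp\Bigl(\e\sum_a\psi(a,L(a))\Bigr)
  =\frac{\per(we^{\e\psi})}{\per w}\le e^{o(N)}\prod_az(a).
  \]
  Markov's inequality bounds the upper tail. For the lower tail, replace
  $\psi$ by $-\psi$.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

We first count the arrays whose branching partitions carry a given
entropy, and then construct many arrays near a given Latinon.

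\begin{proposition} \label{prop:few}
  For fixed $s$ and $\theta$, at most $\abs{\cL_n}e^{-\theta N+o(N)}$
  arrays $L\in\cL_n$ have $I_s(L)\ge\theta$.
\end{proposition}

\begin{proof}
  Classify the arrays by the maps $c_T^{\le s}$ with $\abs T=d-1$, and by
  the joint law of $c_{[d]}^{\le s}$ and $c_{\partial[d]}^{\le s}$. The
  alphabets are fixed, so there are $e^{O(n^{d-1})}n^{O(1)}=e^{o(N)}$
  classes. The value of $I_s$ is constant on each class.

  Fix a class. Identify a prefix $c_{[d]}^{\le s}$ with a dyadic cube $Q$
  of depth $s$. Let $p(Q\mid a)$ be the conditional probability of $Q$,
  given that $c_{\partial[d]}^{\le s}$ takes the value that it has at
  $a$. This depends only on the class. Let $n_Q=(1+o(1))2^{-ms}n^m$ be
  the number of $\sigma$ with $\hat\sigma\in Q$, and set
  \[
  w(a,\sigma):=p(Q\mid a)/n_Q\qquad\text{for }\hat\sigma\in Q .
  \]
  Every $L$ in the class has $w(L)=n^{-mN}e^{I_s(L)N+o(N)}$.
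  Lemma~\ref{lem:upper} applies with $K=2^{ms+1}$. So a class with
  $I_s\ge\theta$ has at most $n^{mN}e^{-rN-\theta N+o(N)}$ members. Now
  use \eqref{eq:total}.
\end{proof}

\begin{proposition} \label{prop:many}
  Let $W$ be a Latinon such that every $W(x)$ has a density between
  $1/K$ and $K$. Then there are sets $\cG_n\subseteq\cL_n$ with
  $\abs{\cG_n}\ge\abs{\cL_n}e^{-I(W)N-o(N)}$ such that every sequence
  $L_n\in\cG_n$ converges to $W$.
\end{proposition}

\begin{proof}
  We may assume $K\ge e$. Choose independent labels $x_{S,a}\in\Omega_S$
  for all $S$ and $a\in[n]^S$. They are uniform, except that the
  position of $x_{\{i\},a}$ is uniform in $[(a-1)/n,a/n]$. For
  $a\in[n]^d$, put $x_a:=(x_{S,a_S})_S$. Let $w(a,\sigma)$ be the mass
  that $W(x_a)$ gives to the cube of side $1/n$ centered at
  $\hat\sigma$. Then $K^{-1}n^{-m}\le w\le Kn^{-m}$ and
  $\sum_\sigma w(a,\sigma)=1$. We need three more properties of $w$.

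  \smallskip\noindent\emph{Face sums.} Consider a face that fixes $a_T$
  and $\sigma_R$, where $T\ne[d]$. Condition on the labels with
  $S\subseteq T$. By Definition~\ref{def:latinon}, the total weight of
  the points through the face almost surely has conditional mean
  $n^{d-\abs T}n^{-\abs R}=1$. For each $S\not\subseteq T$, this total
  depends on $n^{\abs{S\setminus T}}$ labels with index set $S$, and
  each of them changes it by at most $Kn^{-\abs{S\setminus T}}$. The
  squares of these bounds sum to $O(1/n)$. By McDiarmid's
  inequality~\cite{McD89} and a union bound, with probability $1-o(1)$
  all the face sums are $1\pm n^{-1/3}$.

  \smallskip\noindent\emph{Samples.} For a dyadic cube $Q$, let
  $w(a,Q):=\sum_{\hat\sigma\in Q}w(a,\sigma)=W(x_a)(Q)+O(1/n)$. Fix $k$,
  dyadic intervals $A_{i,b}$, and dyadic cubes $Q_a$ for $a\in[k]^d$.
  Consider
  \begin{equation} \label{eq:stat}
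    \EE_\iota\prod_{i,b}\mathbf 1[\hat\iota(i,b)\in A_{i,b}]
    \prod_{a\in[k]^d}w(\iota_a,Q_a),
  \end{equation}
  as a function of the labels. The indices in each direction are
  distinct with probability $1-O(1/n)$. So the mean of \eqref{eq:stat}
  is within $O(1/n)$ of the probability that a $k$-sample of $W$ has
  $y_{i,b}\in A_{i,b}$ and $z_a\in Q_a$ for all $i,b,a$. Two choices of
  $\iota$ with no common index use disjoint labels, so the variance is
  $O(1/n)$.

  \smallskip\noindent\emph{Entropy.} By Jensen's inequality,
  \[
  \frac1N\sum_{a,\sigma}w(a,\sigma)\log\bigl(n^mw(a,\sigma)\bigr)
  \le\frac1N\sum_aD(W(x_a)\,\|\,\lambda).
  \]
  The right side has mean $I(W)$ and, for the same reason, variance
  $O(1/n)$.

  \smallskip
  There are countably many statistics \eqref{eq:stat}. By a diagonal
  argument we can fix the labels for each large $n$ so that the face
  sums are $1\pm n^{-1/3}$, every statistic \eqref{eq:stat} converges to
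  the corresponding probability for $W$, and the last average tends to
  $I(W)$.

  Now choose $L$ with probability $w(L)/\per w$. Apply
  Lemma~\ref{lem:conc} to $\psi=\log(n^mw)/\log K$. Apply it also to all
  the functions
  \[
  \psi(a,\sigma)=\mathbf 1[\hat\sigma\in Q]
  \prod_{i\in[d]}u_i(a_{[d]\setminus\{i\}}),
  \]
  where $Q$ is a fixed dyadic cube and the $u_i$ are $\{0,1\}$-valued.
  There are only $2^{dn^{d-1}}=e^{o(N)}$ choices of the $u_i$, so we may
  take a union bound. Letting $\e\to0$ slowly, and allowing the number
  of cubes to grow slowly, we obtain sets $\cG_n$ of total weight at
  least $\frac12\per w$ such that, uniformly for $L\in\cG_n$,
  \[
  w(L)\le n^{-mN}e^{I(W)N+o(N)}
  \quad\text{and}\quad
  \bigl\lVert\mathbf 1[\hat L(\cdot)\in Q]-w(\cdot,Q)\bigr\rVert_\square
  =o(1)\ \text{ for each }Q.
  \]
  The first estimate, Lemma~\ref{lem:lower} and \eqref{eq:total} give
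  the bound on $\abs{\cG_n}$. By the second estimate and
  Lemma~\ref{lem:count}, replacing each $w(\iota_a,Q_a)$ in
  \eqref{eq:stat} by $\mathbf 1[\hat L(\iota_a)\in Q_a]$ changes it by
  $o(1)$. So the samples of any sequence $L_n\in\cG_n$ converge in law to
  those of $W$, and Lemma~\ref{lem:samples} finishes the proof.
\end{proof}

To remove the assumption on densities, let $W$ be any Latinon. Obtain
$\overline W_s(x)$ from $W(x)$ by spreading the mass of each dyadic cube
of depth $s$ uniformly over that cube, and put
\[
W_{[s]}:=(1-1/s)\,\overline W_s+\lambda/s .
\]
This operation is affine, commutes with coordinate projections, and fixes
$\lambda$. Hence $W_{[s]}$ is a Latinon. Its densities lie between $1/s$
and $2^{ms}$. The $k$-samples of $W$ and $W_{[s]}$ can be coupled so
that, with probability at least $1-k^d/s$, all corresponding coordinates
differ by at most $2^{-s}$. By Lemma~\ref{lem:samples} and the convexity
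of relative entropy,
\begin{equation} \label{eq:smooth}
  t(W_{[s]})\to t(W)\ \text{ as }s\to\infty,\qquad I(W_{[s]})\le I(W).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
  Part (a) follows from Proposition~\ref{prop:limit}, since a convergent
  sequence has the same limit as its subsequences. For (b), apply
  Proposition~\ref{prop:many} to each $W_{[s]}$. The sets $\cG_n$ are
  nonempty for large $n$. Let $s$ tend to infinity slowly with $n$, and
  use \eqref{eq:smooth}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
  By Theorem~\ref{thm:limits} and a diagonal argument, the vectors
  $t(W)$ form a closed set. With Lemma~\ref{lem:entropy}, this shows
  that $J$ is well defined and lower semicontinuous.

  Let $F$ be closed, and let $\theta<\inf_FJ$ be finite. We claim that
  for some $s$, every array $L$ of order at least $s$ with $t(L)\in F$
  has $I_s(L)>\theta$. Otherwise, for each $j$ there is an array $L^j$
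  of order at least $j$ with $t(L^j)\in F$ and $I_j(L^j)\le\theta$. By
  monotonicity, $I_s(L^j)\le\theta$ whenever $j\ge s$.
  Proposition~\ref{prop:limit} then gives a Latinon $W$ with
  $t(W)\in F$ and $I(W)\le\theta$, contrary to the choice of $\theta$.
  This proves the claim. Proposition~\ref{prop:few} now gives
  $\PP(t(L_n)\in F)\le e^{-\theta N+o(N)}$, and the upper bound follows.

  Let $U$ be open, and let $t(W)\in U$. By \eqref{eq:smooth}, there is
  an $s$ with $t(W_{[s]})\in U$. Take the sets $\cG_n$ given by
  Proposition~\ref{prop:many} for $W_{[s]}$. For large $n$, all
  $L\in\cG_n$ have $t(L)\in U$. Hence
  $\PP(t(L_n)\in U)\ge e^{-I(W)N-o(N)}$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:box}]
  Let $b(W)$ be the probability that the $1$-sample of $W$ lies in
  $B_0$. By Lemma~\ref{lem:samples}, $b$ is continuous along sequences
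  of arrays or Latinons that converge to a Latinon. Put
  $\gamma:=p_0+\Delta$. By compactness, any given closed neighborhood of
  $\{t(W):b(W)\ge\gamma\}$ contains $t(L)$ for all arrays $L$ of large
  order with $b(L)\ge\gamma$. Likewise, each $t(W)$ with $b(W)>\gamma$
  has a neighborhood in which all arrays of large order satisfy
  $b(L)>\gamma$. By Theorem~\ref{thm:ldp} and lower semicontinuity, all
  limit points of $-n^{-d}\log\PP(b(L_n)\ge\gamma)$ lie between
  $\inf\{I(W):b(W)\ge\gamma\}$ and $\inf\{I(W):b(W)>\gamma\}$.

  The law of the $1$-sample of $W$ has uniform projections to any $d$
  coordinates. So if $b(W)=p_0+\Delta'$, then $B_\eta$ has mass
  $p_\eta+(-1)^{\abs\eta}\Delta'$. Jensen's inequality gives
  $I(W)\ge\rho(\Delta')$. Equality holds for the Latinon that depends
  only on positions and has density $1+(-1)^{\abs\eta}\Delta'/p_\eta$ on
  $B_\eta$. The function $\rho$ is continuous and convex, with
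  $\rho(0)=\rho'(0)=0$. So both infima equal $\rho(\Delta)$.
\end{proof}

By Theorem~\ref{thm:ldp}, tail estimates for pattern densities reduce to
minimizing $I$ under constraints. In Corollary~\ref{cor:box} the
minimizer uses only the positions. We end by asking whether the
variables for pairs can be forced by a single pattern.

\begin{question}
  For Latin cubes, are there a pattern $\pi$ and a threshold $\gamma$
  such that the minimum of $I(W)$ subject to $t(\pi,W)\ge\gamma$ is
  finite, but is not attained by any Latinon that depends only on
  $x_1,x_2,x_3$?
\end{question}

\end{document}
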